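\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Bound on the Price of Risk Aversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nikolova and Stier-Moses showed that, in a congested network with one source and one sink, mean-variance risk aversion raises the expected delay at equilibrium by a factor of at most $1+\gamma\kappa\eta$. Here $\gamma$ measures risk aversion, $\kappa$ bounds the variability of delays, and $\eta$ counts the forward subpaths of an alternating path. We give a short, self-contained proof. It follows a single number along the alternating path: the difference between the distances from the source to the current node in the two equilibria. This number cannot rise on a backward edge, and on each forward subpath it rises by at most $\gamma\kappa$ times the risk-neutral travel time. The argument relies on path costs being additive. An example shows that the bound fails for the non-additive mean-standard deviation objective.
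\end{abstract}

\maketitle

\section{Introduction}

How much does a population lose when its members guard against uncertainty? A driver who fears being late may prefer a slow but predictable road. When many drivers do so, congestion moves to new places and the average trip can become longer. \citet{NS} called the worst-case ratio between the average delays with and without this behavior the \emph{price of risk aversion} (PRA). Their main theorem bounds it with no assumption on the shape of the delay functions beyond monotonicity. The purpose of this paper is to derive that theorem from two inequalities about a single edge.

\medskip
\noindent\textbf{Risk Model.}
Each edge has a random delay whose mean and variance depend on its flow. A user minimizes the mean delay of a route plus $\gamma$ times its variance, and at equilibrium the variance of each edge is at most $\kappa$ times its mean. For independent delays this objective is a sum over edges. Both the risk-averse and the risk-neutral equilibrium therefore use shortest paths, each for its own edge lengths.

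\subsection*{Our results}

We reprove the main result of \citet[Theorem~4.8 and Corollary~4.9]{NS} in full. Every alternating path with $\eta$ forward subpaths gives $\mathrm{PRA}\le 1+\gamma\kappa\eta$ (Theorem~\ref{thm:main}), and in a graph with $n$ nodes there is always one with $\eta\le\lceil (n-1)/2\rceil$ (Corollary~\ref{cor:n}).

The original proof estimates the two equilibria separately. For the risk-averse one, it decomposes the flow so that each backward subpath lies on a used route, and then unwinds two recursions, one for the prefixes and one for the suffixes of these routes. For the risk-neutral one, it builds a second family of routes and a third recursion. It then combines the estimates, using a further decomposition to bound each forward subpath.

We compare the equilibria node by node instead, by subtracting their shortest-path distances. The auxiliary routes, the decompositions and the recursions all disappear, together with the two lemmas that they served to prove. The only property of equilibria we use is that an initial segment of a shortest path is shortest. The alternating path itself is read off from one linear combination of the two flows.

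Section~\ref{sec:stdev}, which the proof does not depend on, shows that the bound is false when variance is replaced by standard deviation.

\section{Related work}

The routing model goes back to \citet{W} and \citet{BMW}. After \citet{NS} proved their bound, \citet{LNS} showed that it is tight when $n$ is a power of two. \citet{KS16} proved tightness for all $n$, and extended the upper bound to arbitrary bounded deviations of the latencies and to several sinks. Theirs is the only other proof of the bound that we know. It characterizes the flows that deviations can induce by the absence of negative cycles in an auxiliary graph, deduces path inequalities from this, and applies them along a tree of alternating paths. Our proof needs neither the characterization nor the auxiliary graphs, and it covers their extension as well (Remark~\ref{rem:ext}). The related comparison of approximate and exact equilibria is studied by \citet{KS17} and \citet{CJ}.

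The closest work in method concerns Braess's paradox. \citet{R} bounded its severity using the distance labels of equilibrium flows. \citet{LRTW} introduced alternating paths, and compared the distance labels of two equilibria along such a path to bound the gain from deleting edges. That way of comparing equilibria is their idea, and we borrow it. What we add is its use for perturbed costs: the error on a forward edge is at most $\gamma\kappa$ times the increment of the risk-neutral label, so the errors telescope along each forward subpath.

\section{The Model}

A demand $d>0$ travels from $s$ to $t$ in a directed graph $G=(V,E)$ with $n$ nodes. We may assume that every node is reachable from $s$. A \emph{flow} $f$ assigns amounts $f_p\ge0$, with sum $d$, to the simple $s$-$t$ paths. We write $f_e=\sum_{p\ni e}f_p$, and say that $f$ \emph{uses} $p$ if $f_p>0$.

The delay on edge $e$ has mean $\ell_e(f_e)\ge 0$, called its \emph{latency}, and variance $v_e(f_e)\ge0$. Each function $\ell_e$ is non-decreasing. For a path $p$, let $\ell_p(f)=\sum_{e\in p}\ell_e(f_e)$ and $v_p(f)=\sum_{e\in p}v_e(f_e)$. Fix a risk-aversion coefficient $\gamma\ge0$.

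\begin{definition}[Equilibrium]
A flow $x$ is a \emph{risk-averse Wardrop equilibrium} (RAWE) if every path it uses minimizes $\ell_p(x)+\gamma v_p(x)$. A flow $z$ is a \emph{risk-neutral Wardrop equilibrium} (RNWE) if every path it uses minimizes $\ell_p(z)$.
\end{definition}

\begin{definition}
The \emph{social cost} of a flow is $C(f)=\sum_p f_p\ell_p(f)$. The \emph{price of risk aversion} of a family of instances is the supremum of $C(x)/C(z)$ over the family.
\end{definition}

From now on $x$ is any RAWE and $z$ is any RNWE. As in \citet{NS}, we assume that $v_e(x_e)\le\kappa\,\ell_e(x_e)$ for every edge; nothing is assumed about the variances at other flows. The edge lengths perceived by risk-averse users, $c_e:=\ell_e(x_e)+\gamma v_e(x_e)$, then satisfy
\begin{equation}\label{eq:c}
\ell_e(x_e)\le c_e\le(1+\gamma\kappa)\,\ell_e(x_e).
\end{equation}

\section{PRA in General Graphs}

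Let $X(i)$ be the distance from $s$ to node $i$ under the lengths $c_e$, and let $Z(i)$ be the distance under the lengths $\ell_e(z_e)$. The \emph{gap} at $i$ is
\[
h(i):=X(i)-Z(i).
\]
We first watch the gap grow in a worst-case instance, and then show that it can never grow faster.

\subsection{A lower bound in the Braess graph}

The following instance, from \citet{LNS}, serves only as an illustration.

\begin{example}
Take nodes $s,u,w,t$ and unit demand. Edges $(s,u)$ and $(w,t)$ have latency $\gamma\kappa\max\{0,2f_e-1\}$, and edges $(s,w)$, $(u,w)$ and $(u,t)$ have latency $1$. The variance is $\kappa$ on $(s,w)$ and $(u,t)$, and $0$ elsewhere. Splitting the demand evenly between the two-edge paths is a RNWE of cost $1$. Sending it all along $s,u,w,t$ is a RAWE of cost $1+2\gamma\kappa$. At the nodes $s,w,u,t$, in this order, the gap equals $0,\gamma\kappa,\gamma\kappa,2\gamma\kappa$. It rises by $\gamma\kappa$ on each of the two forward steps, and stays put when $(u,w)$ is crossed backward.
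\end{example}

\subsection{An upper bound for general graphs}

Divide the edges that carry flow in at least one of the equilibria into
\[
A=\{e: z_e\ge x_e \text{ and } z_e>0\},\qquad B=\{e: x_e>z_e\}.
\]

\begin{definition}
An \emph{alternating path} is a simple path from $s$ to $t$ that traverses edges of $A$ forward and edges of $B$ backward, and contains no other edges. Its \emph{forward subpaths} are its maximal runs of edges of $A$.
\end{definition}

\begin{lemma}\label{lem:exists}
There is always an alternating path.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$, the numbers $y_e=(1+\varepsilon)z_e-x_e$ are positive on $A$, negative on $B$ and zero elsewhere. Reverse the edges of $B$ and send $|y_e|$ along each edge. This is a nonnegative $s$-$t$ flow of value $\varepsilon d>0$, so its support contains an $s$-$t$ path.
\end{proof}

The next fact is standard. It applies both to $X$ with the flow $x$ and to $Z$ with the flow $z$.

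\begin{lemma}\label{lem:labels}
Let $D(i)$ be the distance from $s$ to $i$ under lengths $\lambda_e\ge0$, and let $f$ use only shortest $s$-$t$ paths. Every edge $e=(i,j)$ satisfies $D(j)-D(i)\le\lambda_e$. If $f_e>0$, then equality holds and $D(j)\le D(t)$.
\end{lemma}

\begin{proof}
The first claim is the triangle inequality. If $f_e>0$, then $e$ lies on a shortest $s$-$t$ path. The initial segments of that path are shortest too, so those ending at $i$ and $j$ have lengths $D(i)$ and $D(j)$.
\end{proof}

\begin{theorem}[\citealp{NS}]\label{thm:main}
Consider an instance with one source and one sink, non-decreasing latencies, and variance-to-mean ratios at most $\kappa$ at the RAWE $x$. If an alternating path has $\eta$ forward subpaths, then
\[
C(x)\le(1+\gamma\kappa\eta)\,C(z).
\]
\end{theorem}

\begin{proof}
We follow the gap along the alternating path, starting from $h(s)=0$. Both displays below come from Lemma~\ref{lem:labels}, inequality~\eqref{eq:c} and the monotonicity of $\ell_e$.

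An edge $e=(i,j)\in B$ has $x_e>z_e\ge0$, so
\[
X(j)-X(i)=c_e\ge\ell_e(z_e)\ge Z(j)-Z(i).
\]
Hence $h(i)\le h(j)$: a backward step does not raise the gap.

An edge $e=(i,j)\in A$ has $x_e\le z_e$ and $z_e>0$, so
\[
X(j)-X(i)\le c_e\le(1+\gamma\kappa)\,\ell_e(z_e)=(1+\gamma\kappa)\bigl(Z(j)-Z(i)\bigr).
\]
Hence $h(j)-h(i)\le\gamma\kappa\,(Z(j)-Z(i))$. A forward subpath from $a$ to $b$ therefore raises the gap by at most $\gamma\kappa\,(Z(b)-Z(a))$. This is at most $\gamma\kappa Z(t)$, because $Z(a)\ge0$ and, by Lemma~\ref{lem:labels}, $Z(b)\le Z(t)$.

It follows that $h(t)\le\eta\gamma\kappa Z(t)$. Paths used by $x$ have latency at most $X(t)$, and paths used by $z$ have latency exactly $Z(t)$. Thus
\[
C(x)\le d\,X(t)\le(1+\gamma\kappa\eta)\,d\,Z(t)=(1+\gamma\kappa\eta)\,C(z).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:n}
In graphs with $n$ nodes, the PRA is at most $1+\gamma\kappa\lceil(n-1)/2\rceil$.
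\end{corollary}

\begin{proof}
Take the path given by Lemma~\ref{lem:exists}. Its forward subpaths are node-disjoint and have at least two nodes each, so $\eta\le\lfloor n/2\rfloor=\lceil(n-1)/2\rceil$.
\end{proof}

This completes the proof of the main result.

\begin{remark}\label{rem:ext}
The same lines give the more general bound of \citet{KS16}. First, variances entered only through \eqref{eq:c}. If instead $(1+\alpha)\ell_e(x_e)\le c_e\le(1+\beta)\ell_e(x_e)$ with $-1<\alpha\le0\le\beta$, then dividing all $c_e$ by $1+\alpha$ restores \eqref{eq:c}, with $\theta=(\beta-\alpha)/(1+\alpha)$ in place of $\gamma\kappa$.

Second, let demands $d_k\ge1$ travel from $s$ to sinks $t_k$. The flow in Lemma~\ref{lem:exists} delivers $\varepsilon d_k$ to $t_k$, so every sink is reached by an alternating path. In the proof of the theorem we now have $Z(b)\le\max_k Z(t_k)\le C(z)$, and so $h(t_k)\le\theta\lfloor n/2\rfloor C(z)$. Summing with weights $d_k$ gives $C(x)\le(1+\theta\lfloor n/2\rfloor\sum_k d_k)\,C(z)$.
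\end{remark}

\section{Risk Measured by the Standard Deviation}\label{sec:stdev}

Suppose now that users minimize $\ell_p+\gamma\sqrt{v_p}$, and that $\kappa$ bounds the ratio of standard deviation to mean on each edge. This objective is not a sum over edges, so Lemma~\ref{lem:labels} does not apply to it. \citet{NS} asked whether their bound survives. \citet{LNS} proved that it does for $\eta\le2$, and conjectured that it does for all $\eta$. The following counterexample, which we have not found in the literature, uses a generalized Braess graph of \citet{R}.

\begin{example}\label{ex:stdev}
Let $d=\gamma=1$. The $20$ nodes are $u_1,\dots,u_{10}$ and $w_1,\dots,w_{10}$, with $s=u_1$ and $t=w_{10}$. Put
\[
(a_2,\dots,a_{10})=(1,2,3,4,1,8,9,10,11),\qquad \varphi(f)=\max\{0,90f-9\},
\]
so that $\varphi(1/10)=0$ and $\varphi(1/9)=1$. The edges are as follows.
\begin{itemize}
\item For $1\le i\le10$, edge $(u_i,w_i)$ has latency $1/10$ and standard deviation $1$.
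\item For $1\le i\le9$, edge $(u_{i+1},w_i)$ has latency $1/10$ and standard deviation $0$.
\item For $2\le i\le 10$, edges $(s,u_i)$ and $(w_{11-i},t)$ have latency $a_i\varphi(f_e)$. Their standard deviation is $\sqrt{50}\,\varphi(f_e)$ if $i=6$, and $0$ otherwise.
\end{itemize}
Thus $\kappa=10$ is valid at every flow. The only $s$-$t$ paths are the ten paths $p_i$ through $(u_i,w_i)$ and the nine paths $r_i$ through $(u_{i+1},w_i)$.

Let $z$ send $1/10$ along each $p_i$. Every path then has latency $1/10$, so $z$ is a RNWE with $C(z)=1/10$. Let $x$ send $1/9$ along each $r_i$. Under $x$ the paths have the following values.
\[
\begin{array}{l|cccc}
 & r_i\ (i\ne5) & r_5 & p_i\ (i\ne5,6) & p_5,\ p_6\\ \hline
\text{latency minus }1/10 & 12 & 2 & 11 & 5\\
\text{standard deviation} & 0 & 10 & 1 & \sqrt{51}
\end{array}
\]
The first three columns each sum to $12$, and the last sums to more than $12$. Hence $x$ is a RAWE, and $C(x)=1/10+98/9$. The path $u_1,w_1,u_2,w_2,\dots,u_{10},w_{10}$ is alternating, with $\eta=10=\lceil(n-1)/2\rceil$. Nevertheless,
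\[
\frac{C(x)}{C(z)}=1+\frac{980}{9}>101=1+\gamma\kappa\eta.
\]
\end{example}

\section{Conclusion}

The bound $1+\gamma\kappa\eta$ says that the gap between two distance functions can grow only on forward subpaths, and only by $\gamma\kappa Z(t)$ on each. Example~\ref{ex:stdev} shows that the additivity behind those distances is needed for the theorem as well as for the proof. Two questions remain: (1) How fast can the PRA grow with $n$ under the mean-standard deviation objective? (2) Can distance labels, one set for each class of users, handle different degrees of risk aversion in general graphs?

\begin{thebibliography}{99}

\bibitem[Beckmann et~al.(1956)]{BMW}
M.~Beckmann, C.~B. McGuire, and C.~B. Winsten.
\emph{Studies in the Economics of Transportation}. Yale University Press, 1956.

\bibitem[Cheng and Jiang(2026)]{CJ}
Y.~Cheng and T.~Jiang.
How much can approximate equilibria change the social cost of selfish routing?
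arXiv:2611.01234, 2026.

\bibitem[Kleer and Sch\"afer(2016)]{KS16}
P.~Kleer and G.~Sch\"afer.
The impact of worst-case deviations in non-atomic network routing games.
arXiv:1605.01510, 2016. Journal version in \emph{Theory of Computing Systems}.

\bibitem[Kleer and Sch\"afer(2017)]{KS17}
P.~Kleer and G.~Sch\"afer.
Path deviations outperform approximate stability in heterogeneous congestion games.
arXiv:1707.01278, 2017.

\bibitem[Lianeas et~al.(2015)]{LNS}
T.~Lianeas, E.~Nikolova, and N.~E. Stier-Moses.
Asymptotically tight bounds for inefficiency in risk-averse selfish routing.
arXiv:1510.02067, 2015. See also their Risk-averse selfish routing, \emph{Mathematics of Operations Research}, 44(1):38--57, 2019.

\bibitem[Lin et~al.(2011)]{LRTW}
H.~Lin, T.~Roughgarden, \'E.~Tardos, and A.~Walkover.
Stronger bounds on Braess's paradox and the maximum latency of selfish routing.
\emph{SIAM Journal on Discrete Mathematics}, 25(4):1667--1686, 2011.

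\bibitem[Nikolova and Stier-Moses(2014)]{NS}
E.~Nikolova and N.~E. Stier-Moses.
The burden of risk aversion in mean-risk selfish routing.
arXiv:1411.0059, 2014. Conference version in \emph{Proceedings of EC}, 2015.

\bibitem[Roughgarden(2006)]{R}
T.~Roughgarden.
On the severity of Braess's paradox: designing networks for selfish users is hard.
\emph{Journal of Computer and System Sciences}, 72(5):922--953, 2006.

\bibitem[Wardrop(1952)]{W}
J.~G. Wardrop.
Some theoretical aspects of road traffic research.
\emph{Proceedings of the Institution of Civil Engineers, Part II}, 1:325--378, 1952.

\end{thebibliography}

\end{document}
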